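\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\O{\Omega}
\def\S{\Sigma}
\def\A{\mathcal A}
\def\Q{\mathcal Q}
\def\n{\nabla}
\def\p{\partial}
\def\s{\sigma}
\def\ve{\varepsilon}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A quantitative form of Escobar's inequality]{A sharp quantitative form of Escobar's Steklov inequality under nonnegative sectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Xia and Xiong proved that $\s_1\ge c$ for the Steklov problem on a compact $n$-manifold with nonnegative sectional curvature and boundary principal curvatures at least $c>0$. Under the same hypotheses we prove that $\s_1+\dots+\s_n\ge c\,(n+\eta-o(\eta))$, where $\eta$ is the relative volume deficit with respect to the Euclidean ball of radius $1/c$. The error term depends only on $n$ and $\eta$, and the coefficient of $\eta$ is optimal. We also show that $1-c/\s_n$ is always comparable to $\eta$, and we extend the inequality $\s_1\ge c$ to a bound for the whole spectrum. No upper curvature bound or lower volume bound is assumed. The main proof combines a Pohozaev-type identity with the degree formula for the harmonic map formed by the first $n$ eigenfunctions.
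\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(\O^n,g)$ is a smooth compact connected Riemannian manifold of dimension $n\ge2$ with boundary $\S$. We write $\nu$ for the outward unit normal and $h$ for the second fundamental form of $\S$. The Steklov problem
\[
\begin{cases}\Delta f=0&\text{in }\O,\\ \p_\nu f=\s f&\text{on }\S\end{cases}
\]
has a discrete spectrum $0=\s_0<\s_1\le\s_2\le\cdots$, listed with multiplicity; see \cite{GP17} for a survey. On the Euclidean ball of radius $1/c$ the eigenfunctions are the homogeneous harmonic polynomials, so $\s_1=\dots=\s_n=c$ and $\s_{n+1}=2c$. We study how far the spectrum rises above $c$ on a convex manifold other than this ball.

\subsection{The sharp remainder in the lower bound}\

The inequality $\s_1\ge c$ for convex plane domains with boundary curvature at least $c$ is due to Payne \cite{Pay70}. Escobar extended it to nonnegatively curved surfaces \cite{Esc97}, and he conjectured it in every dimension when $\Ric_g\ge0$ and $h\ge cg_\S$ \cite{Esc99}. The conjecture has been disproved by Girouard--H\'eli\`ere \cite{GH26} and Sun--Wang--Wang \cite{SWW26}; weaker bounds under its hypotheses are given in \cite{Esc97,DK24,LY26}. It is true under the condition
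\begin{equation}\label{curv}
{\rm Sect}_g\ge0\ \text{ in }\O,\qquad h\ge cg_\S>0\ \text{ on }\S.
\end{equation}

\medskip
\noindent{\bf Theorem (Xia--Xiong \cite{XX24}).} If \eqref{curv} holds, then $\s_1\ge c$, and equality characterizes the Euclidean ball of radius $1/c$.
\medskip

For domains in $\R^n$, Z.~Wang \cite{Wan26} recently made this theorem quantitative. He proved that $1-c/\s_n$ is comparable, with constants depending on $n$, to $1-c\,{\rm inrad}(\O)$. By smoothing the intersection of two balls, he also showed that $\s_1,\dots,\s_{n-1}$ can all tend to $c$ on domains that stay away from the ball. So a remainder measuring the distance to the ball has to involve $\s_n$.

Wang's proof uses linear functions and mean values of gradients, neither of which exists on a manifold. The inradius is also unsuitable there, since the ball of radius $1/c$ about the vertex of any cone has inradius $1/c$. We use instead the volume deficit
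\[
\eta=1-\frac{c^n|\O|}{\omega_n}\in[0,1),
\]
where $\omega_n$ is the volume of the unit ball of $\R^n$. Our main result gives the remainder with its optimal coefficient.

\begin{thm}\label{thm1}
For every $n\ge2$ and $\theta\in(0,1)$ there is $\delta_0=\delta_0(n,\theta)>0$ such that every $(\O^n,g)$ satisfying \eqref{curv} has
\begin{equation}\label{main}
\sum_{j=1}^n(\s_j-c)\ \ge\ c\,\min\{\theta\eta,\ \delta_0\}.
\end{equation}
For $\theta>1$ no such $\delta_0$ exists, in any dimension.
\end{thm}

The volume deficit also controls $\s_n$ from above.

\begin{thm}\label{thm2}
There is $C=C(n)$ such that every $(\O^n,g)$ satisfying \eqref{curv} has
\[
C^{-1}\eta\ \le\ 1-\frac c{\s_n}\ \le\ C\eta .
\]
\end{thm}

For Euclidean domains $\eta$ is comparable to $1-c\,{\rm inrad}(\O)$, so Theorem~\ref{thm2} extends Wang's estimate to every manifold covered by the Xia--Xiong theorem. In particular, such manifolds cannot collapse when $\s_n$ is close to $c$.

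We prove Theorem~\ref{thm1} by computing the volume from the degree of the harmonic map $F=(f_1,\dots,f_n)$ formed by the first $n$ nonconstant eigenfunctions. Degree arguments for maps with small Hessian go back to Colding \cite{Col97}. For closed manifolds of positive Ricci curvature, eigenvalue pinching was related to volume pinching by Petersen \cite{Pet99} and Aubry \cite{Aub05}. From \cite{XX24} we take the weight function and the identity \eqref{xx}, and from \cite{Wan26} the idea of applying a weighted Poincar\'e inequality to first derivatives.

If $c\delta$ denotes the left side of \eqref{main}, these tools show that $dF$ is within $O(\sqrt\delta)$ of an isometry in $L^2$. Two further steps are needed. First, an exact identity shows that the linear part of the degree formula has size $\delta$ rather than $\sqrt\delta$. Second, a blow-up argument shows that the quadratic part, which also has size $\delta$, is asymptotically nonpositive.

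\subsection{Higher eigenvalues}\

Wang also proved that $\s_{n+1}\ge2c$ and $\s_{n(n+3)/2}\ge3c$ for Euclidean domains. On manifolds we obtain the following explicit bounds.

\begin{thm}\label{thm3}
Let $(\O^n,g)$ satisfy \eqref{curv}. Then
\begin{equation}\label{gap}
\sum_{j=1}^k(\s_j-c)\ge\frac{k-n}{2}\,c\qquad\text{for all }k>n,
\end{equation}
and
\begin{equation}\label{trace}
\sum_{j=0}^\infty e^{-t\s_j}\le\frac1{1-ne^{-ct}}\qquad\text{for all }t>\frac{\log n}{c}.
\end{equation}
\end{thm}

\begin{rem}
Letting $t\to\infty$ in \eqref{trace} gives back $\s_1\ge c$. On the ball both sides are $1+ne^{-ct}+O(e^{-2ct})$, so the coefficient $n$ is optimal. The choice $e^{ct}=2n$ gives $\s_j\ge c\log j/\log(2n)$ for all $j\ge1$. For fixed $k$, the last index $j$ at which the ball has $\s_j=kc$ is asymptotic to $n^k/k!$ as $n\to\infty$. At these indices the bound is therefore asymptotically sharp.
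\end{rem}

\begin{rem}
Two stronger statements are not decided here. One is \eqref{main} with right side $c\eta$; our $\delta_0$ comes from a compactness argument and is not explicit. The other is that, under \eqref{curv} alone, each $\s_j$ is at least the $j$th eigenvalue of the ball. The latter would remove the factor $1/2$ from \eqref{gap}.
\end{rem}

Section~\ref{sec2} contains the integral identities. Section~\ref{sec3} studies the map $F$, and Section~\ref{sec4} contains the proofs of the three theorems.

\section{Pohozaev identities and a weighted Reilly formula}\label{sec2}

From now on we assume \eqref{curv} and rescale so that $c=1$. Integrals are taken with respect to Riemannian volume or area, and they are over $\O$ unless another domain is shown. Repeated indices are summed.

\subsection{The weight function}\

Put
\[
\rho=\dist(\cdot,\S),\qquad r=1-\rho,\qquad V=\rho-\tfrac12\rho^2=\tfrac12(1-r^2).
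\]

\begin{prop}[{\cite[Section 3 and the proof of Proposition 4.2]{XX24}}]\label{smooth}
We have $\rho\le1$. For $0<\ve<1$ there is a smooth $V_\ve\ge0$ on $\O$, equal to $V$ near $\S$, with $\n^2V_\ve\le-(1-\ve)g$. Moreover $V_\ve\to V$ uniformly as $\ve\to0$.
\end{prop}

Thus $0\le V\le\frac12$, $|\n V|=r$ almost everywhere, and $\n V=-\nu$ on $\S$. Along any unit speed geodesic, $V+t^2/2$ is concave in the parameter $t$. All critical points of $V_\ve$ are nondegenerate maxima, so $\O$ is diffeomorphic to a ball and in particular orientable.

Since $\S$ is strictly convex, any two points of $\O$ are joined by a minimizing geodesic. If it has length $L$, then $V\ge L^2/8$ at its midpoint, so $L\le2$. The Bishop--Gromov theorem now gives, for metric balls,
\begin{equation}\label{BG}
|B_s(x)|\ge(s/2)^n|\O|,\qquad x\in\O,\quad 0<s\le2 .
\end{equation}

Fix $z\in\S$. Almost every $x\in\O$ equals $\exp_z\xi$ for a unique minimizing vector $\xi=\xi(x)$. By concavity,
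\begin{equation}\label{V0}
0\le V(x)\le V_0(\xi):=-\<\xi,\nu(z)\>-\tfrac12|\xi|^2 .
\end{equation}
So $\xi$ lies in the Euclidean unit ball $\mathbb B_z=\{V_0\ge0\}\subset T_z\O$. The Jacobian of $\exp_z$ is at most $1$, so the image of the volume measure under $x\mapsto\xi$ has density at most $1$ on $\mathbb B_z$. This shows that $\eta\ge0$, and that for bounded $\varphi$,
\begin{equation}\label{TV}
\Big|\int\varphi(\xi(x))-\int_{\mathbb B_z}\varphi\Big|\le\omega_n\,\eta\,\sup|\varphi| .
\end{equation}

For a Lipschitz symmetric $2$-tensor $S$ define
\begin{equation}\label{Adef}
\A[S]=\int\big(\<\dv S,\n V\>-\tr S\big)+\int_\S S(\nu,\nu).
\end{equation}
This is the pairing of $S$ with $-\n^2V-g$, including the part carried by the cut locus.

\begin{lem}\label{Apos}
If $S\ge0$, then $\A[S]\ge0$.
\end{lem}

\begin{proof}
We have $\int|\n V_\ve|^2=-\int V_\ve\Delta V_\ve\le|\S|\sup V_\ve$, so $\n V_\ve\to\n V$ weakly in $L^2$. Integration by parts gives $\A[S]=\lim_{\ve\to0}\int\<S,-\n^2V_\ve-g\>\ge0$.
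\end{proof}

\subsection{Identities for harmonic maps}\

For a harmonic map $F=(f_1,\dots,f_k):\O\to\R^k$, smooth up to $\S$, put
\begin{gather*}
T=df_i\otimes df_i,\qquad e=\tr T,\qquad b=|\n^2F|^2+\Ric_g(\n f_i,\n f_i)\ge0,\\
P=dF(\n V),\qquad Y=F+P,\qquad Q=|F|^2-r^2 .
\end{gather*}
Then $\dv T=\frac12\n e$, and $\Delta e=2b$ by Bochner's formula. For the identity map of the unit ball, $Y$ and $Q$ vanish.

\begin{prop}\label{poho}
We have
\begin{equation}\label{xx}
\A[T]+\int Vb=\int_\S|\p_\nu F|^2-\int e .
\end{equation}
Let $\psi\in C^\infty(\R)$ satisfy $\psi(1)=0$, and let $\Psi(s)=\frac12\int_s^1\psi$. With $\psi,\psi',\Psi$ evaluated at $r^2$,
\begin{align}
\A[\psi g]&=-\int(2r^2\psi'+n\psi),\label{id1}\\
\int\big(\psi'|F|^2+\tfrac12\psi e\big)&=\int\psi'|Y|^2+\tfrac12\Big(\A[\psi T]+\int\Psi b\Big),\label{id2}\\
\int\big(\psi'Q+\tfrac12\psi(e-n)\big)&=\int\psi'|Y|^2+\tfrac12\Big(\A[\psi T]+\int\Psi b+\A[\psi g]\Big).\label{id3}
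\end{align}
If $\psi=0$ on $[s_0,\infty)$ with $s_0<1$, then in \eqref{id2} and \eqref{id3} the map $F$ need only be defined near $\{r^2\le s_0\}$.
\end{prop}

\begin{proof}
The identity \eqref{xx}, which is the one used in \cite{XX24}, follows from \eqref{Adef} and $\frac12\int\<\n e,\n V\>=-\int Vb$.

We have $\n(\psi(r^2))=-2\psi'\n V$ and $\n(\Psi(r^2))=\psi\n V$. The first relation gives \eqref{id1}. Together they give
\[
\A[\psi T]=-\int\big(2\psi'|P|^2+\Psi b+\psi e\big).
\]
Testing $\Delta f_i=0$ with $\psi f_i$ gives $2\int\psi'\<F,P\>=\int\psi e$. Now multiply $|F|^2=|Y|^2-2\<F,P\>-|P|^2$ by $\psi'$, integrate, and insert these two formulas. This proves \eqref{id2}. Finally, \eqref{id3} follows from \eqref{id1} and \eqref{id2}.
\end{proof}

Take $\psi\ge0$ supported in $(-\infty,1)$. By \eqref{id1} and Lemma~\ref{Apos}, the function $t^{-n}\int\psi(r^2/t^2)$ is nondecreasing for $0<t\le1$. Letting $\psi$ increase to the indicator function of $(-\infty,1)$, we obtain
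\begin{equation}\label{mono}
|\{r<t\}|\le t^n|\O|,\qquad 0<t\le1 .
\end{equation}

\subsection{A weighted Reilly formula}\

In Euclidean space the next formula is due to Nguyen \cite{Ngu14}; see \cite{KM17,QX15} for related formulas on manifolds.

\begin{prop}\label{reilly}
Let $W>0$ and $u$ be smooth with $\p_\nu u=0$, and let $m\ge1$. Then
\begin{multline*}
\frac1m\int W^{1-m}\big(\dv(W^m\n u)\big)^2=-\int W^m\n^2W(\n u,\n u)+\frac1{m+1}\int_\S W^{m+1}h(\n u,\n u)\\
+\frac1{m+1}\int W^{m+1}\Big(|\n^2u|^2+\Ric_g(\n u,\n u)+\frac{(\Delta u)^2}{m}\Big).
\end{multline*}
\end{prop}

\begin{proof}
The field $X=\Delta u\,\n u-\n_{\n u}\n u$ has divergence $(\Delta u)^2-|\n^2u|^2-\Ric_g(\n u,\n u)$, and $\<X,\nu\>=h(\n u,\n u)$ on $\S$. Put $\phi=W^{m+1}$. The divergence theorem for $\phi X+\<\n\phi,\n u\>\n u$ gives
\begin{multline*}
\int\Big(\phi(\Delta u)^2+2\<\n\phi,\n u\>\Delta u+\n^2\phi(\n u,\n u)\Big)\\
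=\int\phi\big(|\n^2u|^2+\Ric_g(\n u,\n u)\big)+\int_\S\phi\,h(\n u,\n u).
\end{multline*}
Expand the derivatives of $\phi$, add $\frac1m\int\phi(\Delta u)^2$ to both sides, and divide by $m+1$.
\end{proof}

Take $m=1$ and $W=V_\ve+\ve$. The formula shows that the first nonzero Neumann eigenvalue of $-\dv(W\n\,\cdot\,)$ is at least $1-\ve$. Letting $\ve\to0$, we get for every Lipschitz function $\varphi$ with mean value $\bar\varphi$ over $\O$,
\begin{equation}\label{poin}
\int(\varphi-\bar\varphi)^2\le\int V|\n\varphi|^2 .
\end{equation}

\section{The map given by the first $n$ eigenfunctions}\label{sec3}

Take eigenfunctions for $\s_1,\dots,\s_n$ whose gradients are orthonormal for the probability measure $dv/|\O|$, and subtract their mean values over $\O$. Call the resulting functions $f_i$, and put
\[
F=(f_1,\dots,f_n),\qquad G_{ij}=\<\n f_i,\n f_j\>,\qquad E=G-I,\qquad \delta=\sum_{j=1}^n(\s_j-1).
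\]
By \eqref{xx},
\begin{equation}\label{energy}
\A[T]+\int Vb=\delta|\O|,
\end{equation}
and both terms on the left are nonnegative. By \eqref{poin} we have $\int|F|^2\le\int Ve$. So \eqref{id2} with $\psi(s)=\frac12(1-s)$ gives
\begin{equation}\label{Ybound}
\int|Y|^2\le\A[VT]+\tfrac12\int V^2b\le\tfrac12\delta|\O| .
\end{equation}

Given an orientation of $\O$, let $J=\det dF$. Let $D(x)$ be the Hilbert--Schmidt distance from $dF_x$ to the set of orientation preserving isometries $T_x\O\to\R^n$. Parallel transport along geodesics shows that $D$ is Lipschitz and that $|\n D|^2\le b$.

\subsection{Estimates}\

\begin{lem}\label{global}
If $\delta$ is smaller than a constant depending on $n$, then for a suitable orientation
\[
\int D^2\le C(n)\,\delta|\O|,\qquad \max\rho\ge\frac1{50n}.
\]
\end{lem}

\begin{proof}
For a unit vector $a\in\R^n$, the function $\varphi=|\n\<a,F\>|$ satisfies $\int\varphi^2=|\O|$ and $|\n\varphi|^2\le b$. By \eqref{poin} and \eqref{energy} we get $1-\bar\varphi^2\le\delta$. Hence
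\[
\int(\varphi-1)^2=2(1-\bar\varphi)|\O|\le2\delta|\O| .
\]
Apply this to the standard basis vectors and to their normalized pairwise sums. By Chebyshev's inequality and \eqref{Ybound}, there is a set $\O_*$ of measure at least $|\O|/2$ on which $|E|+|Y|\le C\sqrt\delta$. Orient $\O$ so that $J>0$ on at least half of $\O_*$. On that half $D\le C\sqrt\delta$. Since $\int(D-\bar D)^2\le\delta|\O|$ by \eqref{poin}, it follows that $\bar D\le C\sqrt\delta$. This proves the first claim.

For the second claim we may assume $\max\rho\le\frac12$, so that $r\ge\frac12$. On $\O_*$ we then have $|F|\ge|P|-|Y|\ge\frac14-C\sqrt\delta\ge\frac15$. Therefore $|\O|/50\le\int|F|^2\le\int Ve\le n|\O|\max\rho$.
\end{proof}

Fix $0<\tau<1/(400n)$, and write $\O_a=\{\rho>a\}$ and $U=\O_\tau$. Until the end of the proof of Theorem~\ref{thm1}, constants depend only on $n$ and $\tau$, and $\delta$ is small in terms of $n$ and $\tau$. The symbol $o(1)$ refers to $\delta\to0$, uniformly in $\O$.

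We use two standard facts about a ball $B=B_s(x)$ with $10s<\rho(x)$ when $\Ric_g\ge0$. A nonnegative subharmonic function is bounded at $x$ by $C(n)$ times its mean over $B$ \cite{LS84}. Also, there is $p=p(n)\in(2,3]$ such that the mean of $|\varphi|^p$ over $B$, raised to the power $2/p$, is at most $C(n)$ times the mean of $\varphi^2+s^2|\n\varphi|^2$ over $B_{2s}(x)$ \cite{SC92}. By \eqref{BG} and a covering argument, for $a\in\{\tau/2,\tau\}$,
\begin{equation}\label{sob}
\Big(\frac1{|\O|}\int_{\O_{a+\tau/2}}|\varphi|^p\Big)^{2/p}\le\frac C{|\O|}\int_{\O_a}\big(\varphi^2+|\n\varphi|^2\big).
\end{equation}

\begin{lem}\label{interior}
On $\overline U$ we have $|dF|\le C$ and $|F|-r=o(1)$. Moreover,
\begin{equation}\label{H1}
\int_U\big(b+|E|^2+|\n E|^2+Q^2+|\n Q|^2\big)\le C\delta|\O|,\qquad \int_UD^p\le C\delta^{p/2}|\O| .
\end{equation}
\end{lem}

\begin{proof}
The function $e$ is subharmonic and has mean $n$. By \eqref{BG} it is bounded by $C$ on $\O_{\tau/2}$. Thus $w=|F|-r$ has bounded gradient there. Also $|w|\le|Y|+D$, so $\int w^2\le C\delta|\O|$. At a point of $\overline U$ where $|w|=a$, we have $|w|\ge a/2$ on a ball of radius $\min\{\tau/2,a/C\}$. By \eqref{BG}, $a=o(1)$.

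Since $V\ge\tau/4$ on $\O_{\tau/2}$, \eqref{energy} bounds the integral of $b$ over this set by $C\delta|\O|$. On $U$ we have $|E|\le CD$ and $|\n E|^2\le Cb$. Furthermore
\[
Q=w(|F|+r),\qquad \tfrac12\n Q=f_i\n f_i+\n V=Y_i\n f_i-(T-g)(\n V),
\]
so $|Q|+|\n Q|\le C(|Y|+D)$. This gives the first estimate in \eqref{H1}. The second is \eqref{sob} for $\varphi=D$.
\end{proof}

The identity \eqref{energy} controls $\A$ only when it is paired with $T$, and $T$ may degenerate on the cut locus. The next lemma shows that $T$ can be replaced by $g$ with no loss in the leading constant. Let $\chi=\min\{1,\,2(\rho-\tau)_+/\tau\}$. It vanishes outside $U$ and equals $1$ on $\O_{3\tau/2}$.

\begin{lem}\label{traceA}
We have $\A[\chi g]\le(1+o(1))\,\delta|\O|$.
\end{lem}

\begin{proof}
Put $m=1+p/2$. By \eqref{Adef}, the Cauchy--Schwarz inequality and \eqref{H1},
\[
\A[\chi D^mg]\le\int|\n(\chi D^m)|\le C\int_UD^{p/2}\big(D+|\n D|\big)\le C\delta^{\frac12+\frac p4}|\O| .
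\]
We have $T\ge(1-2D)g$, and $D\le a+a^{1-m}D^m$ for every $a>0$. Lemma~\ref{Apos} and \eqref{energy} give
\[
(1-2a)\A[\chi g]\le\A[\chi T]+2a^{1-m}\A[\chi D^mg]\le\big(1+Ca^{1-m}\delta^{(p-2)/4}\big)\delta|\O| .
\]
Since $a>0$ is arbitrary and $p>2$, the claim follows.
\end{proof}

\subsection{The degree formula}\

Let $B'\subset\R^n$ be the open ball of radius $1-2\tau$ about the origin, and let $U'=U\cap F^{-1}(B')$. By Lemma~\ref{interior} we have $\O_{5\tau/2}\subset U'\subset\O_{3\tau/2}$, and $F:U'\to B'$ is proper. For $\zeta\in C_c(B')$ we regard $\zeta(F)$ as a function on $U'$, extended by zero. Then
\begin{equation}\label{deg}
\int\zeta(F)\,J=\deg F\int_{B'}\zeta .
\end{equation}

Fix a smooth nonincreasing $\psi$ with $\psi(s)=1$ for $s\le(1-4\tau)^2$ and $\psi(s)=0$ for $s\ge(1-3\tau)^2$. Put
\[
I_\psi=\int_{\R^n}\psi(|x|^2)\,dx\ge(1-4\tau)^n\omega_n .
\]
We have $\psi(r^2)\le\chi$ and $\Psi(r^2)\le V$. The set $\{\psi(r^2)=1\}$ contains a ball of radius $4\tau$ by Lemma~\ref{global}. Hence \eqref{BG} and \eqref{mono} give
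\begin{equation}\label{psivol}
(2\tau)^n|\O|\le\int\psi(r^2)\le(1-\eta)I_\psi .
\end{equation}

For $s\in\R$ define the quadratic form
\[
\Q_s(Q,E,Y)=\psi'(s)|Y|^2+\tfrac12\psi''(s)Q^2+\tfrac12\psi'(s)Q\tr E+\psi(s)\big(\tfrac18(\tr E)^2-\tfrac14|E|^2\big).
\]
On $U$ we have
\begin{equation}\label{Jexp}
J=1+\tfrac12\tr E+\tfrac18(\tr E)^2-\tfrac14|E|^2+O(D^3).
\end{equation}
Indeed, $J=\sqrt{\det(I+E)}$ where $D\le\frac12$, and elsewhere all terms are bounded. Multiply \eqref{Jexp} by the Taylor expansion of $\psi(|F|^2)=\psi(r^2+Q)$ and integrate. Since $\tr E=e-n$, the linear terms form the left side of \eqref{id3}. We obtain
\begin{multline}\label{expand}
\int_U\psi(|F|^2)J-\int\psi(r^2)=\tfrac12\Big(\A[\psi T]+\int\Psi b+\A[\psi g]\Big)\\
+\int_U\Q_{r^2}(Q,E,Y)+O\Big(\int_U(|Q|^3+D^3)\Big).
\end{multline}

\begin{lem}\label{crude}
We have $\deg F=1$ and $\eta\le C\delta$. Moreover,
\begin{equation}\label{almost}
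I_\psi\,\eta\le(1+o(1))\,\omega_n\delta+\int_U\Q_{r^2}(Q,E,Y).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{energy} and Lemma~\ref{traceA}, the first term on the right of \eqref{expand} lies between $0$ and $(1+o(1))\delta|\O|$. By \eqref{Ybound} and Lemma~\ref{interior}, the second is $O(\delta|\O|)$ and the third is $o(1)\delta|\O|$. Thus
\[
I_\psi\deg F=\int\psi(r^2)+O(\delta|\O|).
\]
By \eqref{psivol}, the integer $\deg F$ lies strictly between $0$ and $2$. So it equals $1$, and the left side of \eqref{expand} is at least $I_\psi\eta$. Both inequalities follow.
\end{proof}

In particular $|\O|\to\omega_n$ as $\delta\to0$. To evaluate the last term of \eqref{almost}, we use $F$ to transfer functions to $B'$.

\begin{lem}\label{compact}
Consider a sequence of manifolds with $\delta\to0$, and Lipschitz functions $\varphi$ on them with $\int_U(\varphi^2+|\n\varphi|^2)$ bounded. Along a subsequence there is $\varphi_\infty\in L^2(B')$ such that, for all $\zeta\in C_c(B')$,
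\[
\int\varphi\,\zeta(F)\to\int_{B'}\varphi_\infty\zeta,\qquad \int\varphi^2\zeta(F)\to\int_{B'}\varphi_\infty^2\zeta .
\]
\end{lem}

\begin{proof}
For a regular value $x\in B'$, let $\varphi^\sharp(x)$ be the sum of $\varphi\,{\rm sign}J$ over the preimages of $x$ in $U'$. By the area formula, $\int_{B'}\varphi^\sharp\zeta=\int\varphi\,\zeta(F)J$. For $\zeta\in C_c^1(B')$, Stokes' theorem gives
\[
\Big|\int_{B'}\varphi^\sharp\p_i\zeta\Big|=\Big|\int\zeta(F)\,d\varphi\wedge df_1\wedge\dots\wedge\widehat{df_i}\wedge\dots\wedge df_n\Big|\le C\sup|\zeta|\int_U|\n\varphi| .
\]
So $\varphi^\sharp$ is bounded in $BV(B')$, and the same argument applies to $(\varphi^2)^\sharp$. Along a subsequence both converge in $L^1(B')$. Let $\varphi_\infty$ be the limit of $\varphi^\sharp$.

Let $N(x)\ge1$ be the number of preimages of $x$. Since $\deg F=1$, and since $J<0$ implies $D\ge1$,
\[
\int_{B'}(N-1)=\int_{U'}(|J|-J)\le C\int D^2\to0 .
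\]
At a regular value with $N=1$ we have $(\varphi^2)^\sharp=(\varphi^\sharp)^2$. Hence the limit of $(\varphi^2)^\sharp$ is $\varphi_\infty^2$.

This proves the lemma with a factor $J$ in the integrals on the left. The factor can be removed, because $J-1$ is bounded on $U$ and tends to $0$ in measure, while $\varphi$ is bounded in $L^p(U')$ by \eqref{sob}, with $p>2$.
\end{proof}

\section{Proofs of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}}\label{sec4}

\begin{prop}\label{sign}
For any sequence of manifolds with $0<\delta\to0$,
\[
\limsup\ \frac1\delta\int_U\Q_{r^2}(Q,E,Y)\le0 .
\]
\end{prop}

\begin{proof}
We pass to a subsequence realizing the upper limit, and to further subsequences as needed.

\emph{Step 1: limits.} By \eqref{H1}, Lemma~\ref{compact} applies to $Q/\sqrt\delta$ and to the entries of $E/\sqrt\delta$. Call the limits $q$ and $\gamma=(\gamma_{ij})$. Applying the lemma to sums, we see that products of two of these functions converge in the same sense.

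By \eqref{Ybound}, the images under $F|_{U'}$ of the measures $\delta^{-1/2}Y\,dv$ converge weakly. Since $\int|\zeta(F)|^2\to\int_{B'}|\zeta|^2$, the limit has a density $y\in L^2(B';\R^n)$. For $\zeta\in C_c(B';\R^n)$ we have
\[
\delta^{-1}|Y|^2\ge2\delta^{-1/2}\<Y,\zeta(F)\>-|\zeta(F)|^2 .
\]
Multiply by $-\psi'(|F|^2)\ge0$, integrate, pass to the limit, and let $\zeta\to y$ in $L^2$. This handles the term of $\Q$ that contains $Y$. As $|F|^2-r^2\to0$ uniformly on $U$, we conclude that
\begin{equation}\label{lsc}
\limsup\frac1\delta\int_U\Q_{r^2}(Q,E,Y)\le\int_{B'}\Q_{|x|^2}(q,\gamma,y).
\end{equation}

\emph{Step 2: equations for the limits.} We claim that, as distributions on $B'$,
\begin{equation}\label{system}
\begin{gathered}
\Delta\gamma_{ij}=0,\qquad \p_j\gamma_{ij}=\tfrac12\p_i\tr\gamma,\\
\p_iq=2(\gamma_{ij}x_j+y_i),\qquad \p_iy_j+\p_jy_i=-x_k\p_k\gamma_{ij}.
\end{gathered}
\end{equation}
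Let $\zeta\in C_c^\infty(B')$. Below, $\zeta$ and its partial derivatives $\zeta_k,\zeta_{kl}$ are evaluated at $F$. Each equation comes from an identity on $\O$, divided by $\sqrt\delta$. Terms containing two of the factors $E,Q,Y,D$ are $O(\delta)$ in $L^1(U)$, so they do not affect the limit.

Bochner's formula gives $|\Delta G_{ij}|\le2b$. Hence
\[
\int E_{ij}\,\zeta_{kl}G_{kl}=\int\zeta\,\Delta G_{ij}=O(\delta),
\]
which yields the first equation.

We have $\int G_{ij}\zeta_j=0$ because $f_i$ is harmonic, and $\int\zeta_iJ=0$ by \eqref{deg}. Subtracting and using \eqref{Jexp} yields the second equation.

Since $\<\n f_i,\n Q\>=2(E_{ij}f_j+Y_i)$, we have
\[
-\int Q\,G_{ij}\zeta_j=2\int\zeta\,(E_{ij}f_j+Y_i),
\]
which yields the third equation.

For the fourth, take $S=\zeta\,(df_i\otimes df_j+df_j\otimes df_i-E_{ij}\,g)$. Since $-C\chi g\le S\le C\chi g$, Lemmas~\ref{Apos} and \ref{traceA} give $\A[S]=O(\delta)$. The tensor in parentheses is divergence free, so
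\[
\A[S]=\int\Big(\zeta_k(G_{ki}P_j+G_{kj}P_i)-2\zeta G_{ij}+E_{ij}(n\zeta-\zeta_kP_k)\Big).
\]
Insert $P=Y-F$ and use $\int(\zeta_kG_{ki}f_j+\zeta G_{ij})=\int\<\n f_i,\n(\zeta f_j)\>=0$. We find
\[
\int\Big(\zeta_iY_j+\zeta_jY_i+E_{ij}(n\zeta+\zeta_kf_k)\Big)=O(\delta).
\]
This proves \eqref{system}.

\emph{Step 3: the limits come from a harmonic vector field.} The first equation of \eqref{system} shows that $\gamma$ is smooth. The second derivatives of $y$ are combinations of first derivatives of $\p_iy_j+\p_jy_i$, so $y$ is smooth, and hence so is $q$. The matrix $(\p_jy_i(0))$ is skew by the fourth equation and symmetric by the third. Therefore it vanishes, and
\[
u(x)=y(0)+\tfrac12\gamma(0)x-\int_0^1\frac{y(tx)-y(0)}{t^2}\,dt
\]
is a smooth vector field on $B'$. Differentiating under the integral and using the fourth equation, we get
\[
u-x_k\p_ku=y,\qquad \p_iu_j+\p_ju_i=\gamma_{ij}.
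\]
The second equation now says that $\Delta u=0$. The third says that $q=2\<x,u\>+q_0$ for a constant $q_0$.

The right side of \eqref{id3} is $O(\delta)$. Dividing \eqref{id3} by $\sqrt\delta$ and passing to the limit gives
\[
0=\int_{B'}\big(\psi'q+\tfrac12\psi\tr\gamma\big)=\int_{B'}\dv\big(\psi(|x|^2)u\big)+q_0\int_{B'}\psi'(|x|^2).
\]
The first integral on the right vanishes and the second is negative. Thus $q_0=0$.

\emph{Step 4: the sign.} Consider the Euclidean unit ball, where $r=|x|$ and $\A=0$. For small $t$, take the harmonic map $F_t=x+tu$ on the ball of radius $1-5\tau/2$. For this map
\[
Q=tq+O(t^2),\qquad E=t\gamma+O(t^2),\qquad Y=ty,\qquad b=t^2|\n^2u|^2 .
\]
Formula \eqref{expand} used only \eqref{id3} and Taylor's theorem, so it holds for $F_t$ on this ball. Its left side is zero by the change of variables formula. The terms of order $t^2$ give
\[
\int_{B'}\Q_{|x|^2}(q,\gamma,y)=-\frac12\int_{B'}\Psi(|x|^2)\,|\n^2u|^2\le0 .
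\]
Together with \eqref{lsc}, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Suppose the assertion fails for some $\theta<1$. Then there is a sequence of manifolds with $\delta\to0$ and $\delta<\theta\eta$. Choose $\tau$ so that $(1-4\tau)^n>\theta$. Since $0<\eta\le C\delta$ by Lemma~\ref{crude}, we have $\delta>0$. By \eqref{almost} and Proposition~\ref{sign},
\[
(1-4\tau)^n\eta\le(1+o(1))\,\delta ,
\]
which is a contradiction.

The Euclidean ball of radius $1-t$ satisfies \eqref{curv} with $c=1$. It has $\delta=nt/(1-t)$ and $\eta=1-(1-t)^n$. As $t\to0$ we get $\delta\to0$ and $\delta/\eta\to1$, so no $\theta>1$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Since $\eta<1$, Theorem~\ref{thm1} with $\theta=\frac12$ gives $n(\s_n-1)\ge\delta\ge\min\{\frac12,\delta_0\}\,\eta$. This implies the lower bound.

For the upper bound we may assume that $\eta$ is small. Constants now depend only on $n$. For $z\in\S$ put
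\[
\ell_z=\tfrac12\dist(z,\cdot)^2,\qquad u_z=1-V-\ell_z,\qquad \beta_z=V-\ell_z-\<\n V,\n\ell_z\> .
\]
On the unit ball, $u_z(x)=\<x,z\>$ and $\beta_z=0$. In general, the concavity of $V+t^2/2$ gives $\beta_z\ge0$. Together with the Hessian comparison $\n^2\ell_z\le g$, which holds in the barrier sense, it also shows that $u_z$ is convex along geodesics. A direct computation gives $|\n u_z|^2=1-2\beta_z$.

\emph{Step 1: moments of $u_z$.} The Laplacian comparison theorem gives $\int\<\n V,\n\ell_z\>\ge-n\int V$. With $V_0=V_0(\xi(x))$ as in \eqref{V0}, it follows that
\[
\int\beta_z+(n+1)\int(V_0-V)\le\int\big((n+1)V_0-\ell_z\big)=O(\eta).
\]
The last equality holds by \eqref{TV}, because the corresponding integral over $\mathbb B_z$ is zero. Both integrands on the left are nonnegative. Thus $V=V_0$ and $\<\n V,\n\ell_z\>=V_0-\ell_z$, up to errors that are $O(\eta)$ in $L^1(\O)$.

Next, $|\S|\le n\omega_n$. This follows from the Gauss equation and Bishop's theorem when $n\ge3$, and from the Gauss--Bonnet theorem when $n=2$. Hence $0\le\A[g]=|\S|-n|\O|\le n\omega_n\eta$. For a fixed polynomial $\pi$, \eqref{Adef} and Lemma~\ref{Apos} now give
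\[
\int_\S\pi(\ell_z)=\int\big(n\pi(\ell_z)-\pi'(\ell_z)\<\n V,\n\ell_z\>\big)+O(\eta).
\]
Using \eqref{TV} and $|\n V|^2=1-2V$, we conclude that each of the following quantities is within $O(\eta)$ of its value on the unit ball:
\begin{equation}\label{moments}
\begin{gathered}
|\S|=n\omega_n+O(\eta),\qquad \int_\S u_z=O(\eta),\qquad \int_\S u_z^2=\omega_n+O(\eta),\\
\int u_z=O(\eta),\qquad \int\<\n u_z,\n V\>=O(\eta),\qquad \int|\n u_z|^2=\omega_n+O(\eta).
\end{gathered}
\end{equation}

\emph{Step 2: inner products.} Give $H^1(\O)/\R$ the inner product $(u,v)=\omega_n^{-1}\int\<\n u,\n v\>$, and put $k(w,z)=(u_w,u_z)$ for $w,z\in\S$. The convexity of $u_w$ along geodesics from $z$ gives, almost everywhere,
\[
u_w-u_w(z)\le\<\n u_w,\n\ell_z\>=-\<\n u_w,\n u_z\>-\<\n u_w,\n V\> .
\]
Integrating and using \eqref{moments}, we get $k(w,z)\le u_w(z)+C\eta$. The mean of $k$ over $\S\times\S$ is nonnegative, while that of $u_w(z)$ is $O(\eta)$. So the mean of $|k(w,z)-u_w(z)|$ is $O(\eta)$. Both functions are bounded, so by \eqref{moments} the mean of $k^2$ is $1/n+O(\eta)$.

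\emph{Step 3: conclusion.} Let $K$ be the mean over $z\in\S$ of the operators $(u_z,\cdot)\,u_z$. By Step 2, $\|K\|_{HS}^2=1/n+O(\eta)$. Let $\Pi$ be the orthogonal projection onto the span of the first $n-1$ nonconstant eigenfunctions. The mean of $\|\Pi u_z\|^2$ is
\[
\tr(\Pi K)\le\sqrt{n-1}\,\|K\|_{HS}\le1-\frac1{2n}+O(\eta).
\]
Hence the mean of $\|u_z-\Pi u_z\|^2$ is at least $1/(4n)$.

Let $a_z$ be the mean of $u_z$ over $\S$. Expanding in eigenfunctions and using $\s_1\ge1$, we have
\[
\Big(1-\frac1{\s_n}\Big)\omega_n\|u_z-\Pi u_z\|^2\le\int|\n u_z|^2-\int_\S(u_z-a_z)^2=O(\eta).
\]
Taking the mean over $z$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Define $F$ and $G$ as in Section~\ref{sec3}, now with $k>n$ eigenfunctions. By \eqref{xx},
\[
\int Vb\le|\O|\sum_{j=1}^k(\s_j-1).
\]
The Araki--Yamagami inequality \cite{AY81} states that $\|\sqrt{XX^t}-\sqrt{ZZ^t}\|\le\sqrt2\,\|X-Z\|$ in the Hilbert--Schmidt norm. It shows that $R=\sqrt G$ is Lipschitz with $|\n R|^2\le2b$. Let $\bar R$ be the mean of $R$. The mean of $G$ is the identity matrix, so \eqref{poin} gives
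\[
k-\|\bar R\|^2\le2\sum_{j=1}^k(\s_j-1).
\]
At each point $\bar RR$ has rank at most $n$, so $\tr(\bar RR)\le\sqrt n\,\|\bar RR\|$. The mean of $\|\bar RR\|^2=\tr(\bar RG\bar R)$ is $\|\bar R\|^2$. Taking means, we get $\|\bar R\|^2\le\sqrt n\,\|\bar R\|$. Thus $\|\bar R\|^2\le n$, which proves \eqref{gap}.

For \eqref{trace} we differentiate repeatedly, in the spirit of the intertwining and ladder methods of \cite{BJ17,LWX26}, and return to functions at each step by Kato's inequality. Let $W=V_\ve+\ve$. For $m\ge1$ consider the Rayleigh quotient
\[
\frac{\int W^m|\n\varphi|^2}{m\int W^{m-1}|\varphi|^2}.
\]
On $H^1$ functions it defines an operator $L_m$ with eigenvalues $0=\lambda_{m,0}<\lambda_{m,1}\le\cdots$. On $H^1$ vector fields it defines an operator $\vec L_m$ with eigenvalues $\mu_{m,1}\le\mu_{m,2}\le\cdots$. Put $Z_m=\tr e^{-tL_m}$.

If $X$ solves the heat equation for $\vec L_m$, then $\n_\nu X=0$, and $(|X|^2+a)^{1/2}$ is a Neumann subsolution of the heat equation for $L_m$ for every $a>0$. So the heat kernel of $\vec L_m$ is dominated in norm by that of $L_m$. As in \cite{HSU80}, this gives
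\begin{equation}\label{kato}
\sum_{j\ge1}e^{-t\mu_{m,j}}\le nZ_m .
\end{equation}

Let $u$ lie in the span of the first $j$ nonconstant eigenfunctions of $L_m$. Proposition~\ref{reilly} gives
\[
\lambda_{m,j}\int W^m|\n u|^2\ge(1-\ve)\int W^m|\n u|^2+\frac1{m+1}\int W^{m+1}|\n^2u|^2 .
\]
The gradients $\n u$ form a space of dimension $j$, so $\mu_{m+1,j}\le\lambda_{m,j}-(1-\ve)$. By \eqref{kato},
\begin{equation}\label{rec}
Z_m\le1+ne^{-(1-\ve)t}Z_{m+1}.
\end{equation}

To iterate this we need a bound on $Z_m$ for fixed $\ve$ and $t$. Write $\varphi=W^{-m/2}v$. Since $\p_\nu W<0$, integration by parts gives
\[
\int W^m|\n\varphi|^2\ge\int|\n v|^2+\frac m2\int v^2\,\Delta\log W .
\]
Hence $\lambda_{m,j}\ge\lambda_j^N/(Cm)-C$, where $\lambda_j^N$ are the Neumann eigenvalues of $\O$ and $C$ is independent of $m$ and $j$. By Weyl's law, $Z_m=O(m^{n/2})$. If $t>\log n$ and $\ve$ is small, iteration of \eqref{rec} therefore yields
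\begin{equation}\label{Z1}
Z_1\le\big(1-ne^{-(1-\ve)t}\big)^{-1}.
\end{equation}

Finally, \eqref{xx} gives $\int V|\n^2f|^2\le(\s_j-1)\int|\n f|^2$ for $f$ in the span of the first $j$ nonconstant Steklov eigenfunctions. Since $W\to V$ uniformly, $\limsup_{\ve\to0}\mu_{1,j}\le\s_j-1$ for each $j$. By \eqref{kato} and \eqref{Z1}, for every $N$,
\[
\sum_{j=1}^Ne^{-t\s_j}\le\frac{ne^{-t}}{1-ne^{-t}} .
\]
Letting $N\to\infty$ and adding the term $j=0$ proves \eqref{trace}.
\end{proof}

\end{document}
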